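# Persistent laminations from essential tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a knot which is the union of two essential $n$-string tangles, neither containing parallel strings, has a persistent lamination in its exterior. This extends a theorem of Wu from two strings to any number. The main step is to show that every such tangle has a string along which its boundary sphere can be tubed without ceasing to be essential. We deduce that any tangle built by joining two such tangles along a punctured disk is persistently laminar, for a natural class of closures.

## §0. Introduction

An essential lamination in the exterior of a knot $K\subset S^3$ is *persistent* if it stays essential in every non-trivial Dehn filling. Each of the filled manifolds then has universal cover $\mathbf R^3$ [GO]. Brittenham [Br1] found tangles whose presence in a knot forces such a lamination, by starting from a branched surface and identifying the tangle around it. He asked how one might go the other way, and recognize this behavior in a given tangle.

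For 2-string tangles there is a general answer. Wu [Wu2] proved that a knot which is the union of two non-split 2-string tangles has a persistent lamination, unless it is a 2-cable of a composite knot. Further 2-string families appear in [Wu4].

Less is known for more strings. Non-integral surgeries on a knot with an essential tangle decomposition contain closed incompressible surfaces [CGLS]. If one tangle exterior is not a handlebody and $K$ is not cabled, all non-trivial surgeries are Haken; if neither tangle has parallel strings, they are all irreducible [V]. (See also [Ha].) These results supply no lamination in the integral surgeries when both tangle exteriors are handlebodies. In this paper we prove the following.

**Theorem A.** *Let $K$ be the union of two essential $n$-string tangles, $n\ge2$, neither of which has a pair of parallel strings. Then $K$ has a persistent lamination. Every non-trivial surgery on $K$ has universal cover $\mathbf R^3$, and none is a small Seifert fibered space.*

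The hypothesis concerns each tangle separately, so it survives any regluing of the two balls which produces a knot. The theorem also has a local form, in which the rest of the knot may be a trivial tangle.

**Theorem B.** *Let $T$ be a tangle which is split by a disk into two essential tangles, each with at least two strings and no parallel strings. Suppose that the disk, and both of the hemispheres into which its boundary divides the boundary sphere, meet $T$. Let $K$ be a knot obtained by summing $T$ with a tangle in whose exterior both punctured hemispheres are incompressible. Then the conclusions of Theorem A hold for $K$.*

The last condition holds whenever each string of the complementary tangle runs from one hemisphere to the other, as for the $2n$-strand tangles of [Br1].

The branched surface we use is the direct extension of the one in [Wu2]. It persists for the reason found by Menasco [Me] and developed in [Wu3]: it has two meridional cusps facing $K$. What is new is Theorem 2, which finds the strings that free these cusps. Its proof erases strings one at a time using Wu's handle addition theorem [Wu1], an approach going back to [CGLS] and [Go].

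Some restriction on parallel strings is needed, since cables of composite knots have reducible surgeries. In §5 we weaken ours considerably, and also treat surfaces of higher genus. We have not been able to reduce it to "$K$ is not cabled".

## §1. The branched surface

A properly embedded disk in a 3-manifold $M$ is *essential* if its boundary does not bound a disk in $\partial M$. A collection $\Lambda$ of disjoint essential curves in $\partial M$ *guards* $M$ if every essential disk meets $\Lambda$ at least twice. In particular, the empty collection guards $M$ exactly when $\partial M$ is incompressible. We will often use the fact that a curve can be isotoped to realize its geometric intersection numbers with all the components of $\Lambda$ at once.

Let $X$ be the exterior of $K$. Let $F\subset X$ be an incompressible surface, each component of which has non-empty meridional boundary and negative Euler characteristic. Having no annulus components, $F$ is also $\partial$-incompressible.

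The surface $F$ cuts $X$ into irreducible *regions*, and cuts $\partial X$ into annuli $a_1,\dots,a_m$, numbered cyclically, which we call *strings*. The cores of the strings lying in a region $Z$ guard $Z$. Indeed, an essential disk missing them would compress $F$, and a disk meeting them once would $\partial$-compress $F$. We call a string of $Z$ *spare* if the cores of the other strings of $Z$ still guard $Z$.

**Proposition 1.** *Suppose that two different regions each contain a spare string. Then $K$ has a persistent lamination.*

**Proof.** Choose one spare string in each of the two regions. We smooth the 2-complex $F\cup\partial X$ to a branched surface $B$.

Three sheets meet along the curve $p_i$ between $a_i$ and $a_{i+1}$, namely $a_i$, $a_{i+1}$ and $F$. To smooth the complex along $p_i$ is to declare one of the three corners there to be a cusp.

- If $a_i$ is not a chosen string, put the cusp between $F$ and $a_i$.
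- If $a_i$ is a chosen string, put the cusp between $a_i$ and $a_{i+1}$, facing $K$.

The sectors of $B$ are the strings and the components of $F$, and there are no triple points.

Now consider $B$ in the manifold $K(r)$ obtained by $r=p/q$ surgery, $q\neq0$. Its exterior consists of the regions and the filling solid torus $V$. Each region has one cusp parallel to the core of each of its unchosen strings, so it is guarded by its cusps. The solid torus $V$ has two cusps, both meridians of $K$. A meridian disk of $V$ meets them at least $2|q|$ times, so $V$ is guarded by its cusps too.

By [GO], it suffices to verify the following six properties.

(1) *$B$ fully carries a lamination.* Place a Cantor set of parallel copies over each sector. Along each branch curve, identify the two incoming Cantor sets, laid end to end, with the outgoing one by an order-preserving homeomorphism. The branch curves are disjoint, so these choices do not interact.

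(2) *$B$ carries no sphere and has no disk of contact.* Such a surface would be a union of copies of sectors glued along circles, and every sector has $\chi\le0$. For the same reason no component of $\partial_hN(B)$ is a sphere.

(3) *$B$ carries no torus.* A carried torus has weight zero on $F$, whose components have $\chi<0$. Let $w_i$ be its weight on $a_i$. The branch equation at $p_i$ is then $w_i+w_{i+1}=0$ if $a_i$ is chosen, and $w_{i+1}=w_i$ otherwise. Going around $\partial X$, all the $w_i$ vanish.

(4) *The exterior of $B$ has no monogons.* The boundary of a monogon meets a cusp exactly once, so the monogon is an essential disk. But each component of the exterior is guarded by its cusps.

(5) *The exterior of $B$ is irreducible.* This holds for the regions and for $V$.

(6) *$\partial_hN(B)$ is incompressible in the exterior of $B$.* A disk with boundary in $\partial_hN(B)$ misses the cusps, so its boundary bounds a disk in the boundary of the exterior. That disk contains no cusp, since the cusps are essential curves. It therefore lies in $\partial_hN(B)$.

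So the lamination in (1), which does not depend on $r$, is essential in every $K(r)$. ∎

## §2. Spare strings

Let $T$ be an $n$-string tangle in a 3-ball, with exterior $E$. Let $\Gamma\subset\partial E$ consist of one meridian for each string; we name strings by their meridians. The surface $\partial E$ has genus $n$, and $\partial E\setminus\Gamma$ is connected.

The tangle is *essential* if $\Gamma$ guards $E$. This is the usual notion: the punctured boundary sphere is incompressible and $\partial$-incompressible. Two distinct strings are *parallel* if some disk in $E$ meets $\Gamma$ in exactly two points, one on each of their meridians. As in §1, a string $\gamma$ is *spare* if $\Gamma\setminus\gamma$ guards $E$.

We write $E[\gamma]$ for $E$ with a 2-handle attached along $\gamma$. This is the exterior of the tangle obtained by erasing that string. All of these manifolds lie in $S^3$ and have connected boundary, so they are irreducible.

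**Theorem 2.** *Every essential tangle with no parallel strings has a spare string.*

We will use the following result.

**Handle addition theorem** [Wu1, Theorem 1]. *Let $M$ be a compact orientable 3-manifold, $\Lambda$ a 1-manifold in $\partial M$, and $J\subset\partial M$ a simple closed curve disjoint from $\Lambda$. Suppose that $\partial M\setminus\Lambda$ is compressible, and that $M[J]$ has an essential disk $\Delta$ meeting $\Lambda$ in $k$ points.*

(a) *Then $\partial M\setminus J$ has a compressing disk in $M$ meeting $\Lambda$ in at most $k$ points.*

(b) *If $\partial\Delta$ is non-separating, then either $\partial M\setminus(\Lambda\cup J)$ is compressible, or the disk in* (a) *can be chosen to have non-separating boundary.*

In the next three lemmas, $T$ is essential, has no parallel strings, and has $n\ge2$ strings.

**Lemma 3.** *If $\gamma$ is not spare, then some essential disk in $E$ is disjoint from $\Gamma\setminus\gamma$.*

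**Proof.** Some essential disk $D$ meets $\Gamma\setminus\gamma$ at most once. Suppose that it meets $\gamma'\in\Gamma\setminus\gamma$ once. The frontier of a regular neighborhood of $D\cup\gamma'$ is then a disk missing $\Gamma\setminus\gamma$. Its boundary cuts a once-punctured torus from $\partial E$, which has genus at least two, so it is essential. ∎

**Lemma 4.** *If $\gamma$ is not spare, then erasing it leaves an essential tangle with no parallel strings.*

**Proof.** By Lemma 3 the handle addition theorem applies, with $J=\gamma$ and $\Lambda=\Gamma\setminus\gamma$. An essential disk in $E[\gamma]$ meeting $\Lambda$ at most once would give, by (a), an essential disk in $E$ meeting $\Gamma$ at most once. So the new tangle is essential.

Suppose that it has two parallel strings. The disk between them has non-separating boundary. Since $\Gamma$ guards $E$, part (b) gives a disk $D$ in $E$ with non-separating boundary which meets $\Gamma$ exactly twice. As $T$ has no parallel strings, both points lie on the same meridian.

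So $\partial D$ has even intersection number with every curve of $\Gamma$. These curves span a Lagrangian subspace of $H_1(\partial E;\mathbf Z_2)$, and so $[\partial D]$ lies in their span. But $\Gamma$ is a basis of $H_1(E;\mathbf Z_2)$, where $\partial D$ is null-homologous. Hence $[\partial D]=0$ in $H_1(\partial E;\mathbf Z_2)$, and $\partial D$ separates. This is a contradiction. ∎

The remaining point is that erasing a string cannot create the first spare one.

**Lemma 5.** *Let $\gamma_1$ and $\gamma_2$ be distinct strings, neither of them spare. Then $\gamma_2$ is still not spare after $\gamma_1$ is erased.*

**Proof.** Put $\Lambda=\Gamma\setminus(\gamma_1\cup\gamma_2)$ and $E'=E[\gamma_1]$, and suppose that $\Lambda$ guards $E'$. By Lemma 3 there are essential disks $D$ and $D_1$ in $E$ with
$$D\cap(\Lambda\cup\gamma_1)=\emptyset,\qquad D_1\cap(\Lambda\cup\gamma_2)=\emptyset .$$

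The disk $D$ is properly embedded in $E'$ and misses $\Lambda$. So $\partial D$ bounds a disk $\Omega\subset\partial E'$. This disk contains no curve of $\Lambda$, since those curves are non-separating.

As $D$ is essential in $E$, the disk $\Omega$ contains at least one of the two scars of the 2-handle. If it contained only one, then $\gamma_1$ would bound a disk in $E$, which is impossible. So it contains both, and the ball in $E'$ bounded by $D\cup\Omega$ contains the 2-handle.

It follows that $D$ splits $E$ into two pieces, $E_0$ and $E^*$. The piece $E_0$ is the exterior of a knot in $S^3$, with meridian $\gamma_1$. The piece $E^*$ is homeomorphic to $E'$ by a map fixing $\Lambda$, so $\Lambda$ guards $E^*$. We now ask where $D_1$ can lie.

*Case 1: $\partial E_0$ is incompressible.* Isotope $D_1$, keeping it off $\Lambda$, to minimize $|\partial D_1\cap\partial D|$. Remove circles of intersection using irreducibility.

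Suppose that arcs of intersection remain. An outermost one cuts a subdisk $\delta$ from $D_1$, lying in $E_0$ or in $E^*$ and missing $\Lambda$. Then $\partial\delta$ bounds a disk in the boundary of that piece. This gives a bigon between $\partial D_1$ and $\partial D$ in $\partial E\setminus\Lambda$, contradicting minimality.

So $D_1$ lies in one piece, and $\partial D_1$ bounds a disk in the boundary of that piece. Since $D_1$ is essential in $E$, this disk contains $D$. Hence $\partial D_1$ is isotopic to $\partial D$. But then $\partial D$ has geometric intersection number zero with $\gamma_2$, as well as with $\Lambda\cup\gamma_1$. This is impossible, since $\Gamma$ guards $E$.

*Case 2: $E_0$ is a solid torus.* Let $D_0$ be a meridian disk of $E_0$ which misses $D$ and meets $\gamma_1$ once. It misses $\Lambda$. Put
$$j=i(\partial D_0,\gamma_2).$$
We have $j\ne0$ because $T$ is essential, and $j\neq1$ because $T$ has no parallel strings.

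Cutting $E$ along $D_0$ gives a copy of $E^*$, guarded by $\Lambda$, with two scars $D_0^\pm$ on its boundary. Make $D_1$ meet $D_0$ minimally, as in Case 1. We claim that the two disks are disjoint.

If not, an outermost subdisk of $D_1$ meets $\partial E$ in an arc $a$ with both ends on one scar, say $D_0^+$. Since $\Lambda$ guards $E^*$, the arc $a$ and an arc of $\partial D_0^+$ bound a disk in $\partial E^*$ which misses $\Lambda$ and the interior of $D_0^+$. By minimality this disk contains $D_0^-$.

Every arc of $\partial D_1$ leaving $D_0^-$ is trapped in this disk. Such an arc cannot return to $D_0^-$, again by minimality, so it ends on $D_0^+$. Counting the two ends of $a$, there are more endpoints on $D_0^+$ than on $D_0^-$. These numbers are equal, and the claim follows.

So $\partial D_1$ bounds a disk in $\partial E^*$, containing one scar or both. If it contains one, then $\partial D_1$ is isotopic to $\partial D_0$, and $j=0$. So it contains both, and $D_1$ cuts from $E$ a solid torus $U$ with meridian disk $D_0$.

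The curve $\gamma_2$ can be isotoped off $\partial D_1$, and since $j\ne0$ it then lies in $\partial U$. It winds $j\ge2$ times around $U$. Thus $E[\gamma_2]$ contains a punctured lens space with fundamental group $\mathbf Z_j$. This is impossible in $S^3$. ∎

**Proof of Theorem 2.** We use induction on $n$. If $n=1$, the string is knotted, so $\partial E$ is incompressible and the string is spare.

Suppose that $n\ge2$ and that no string is spare. Erase one string. By Lemma 4 the result is essential and has no parallel strings, and by Lemma 5 it has no spare string. This contradicts the inductive hypothesis. ∎

## §3. Persistence

We can now prove a statement which contains Theorem A.

**Theorem 6.** *Let $F\subset X$ be as in §1. Suppose that two of its regions are exteriors of tangles with no parallel strings. Then $K$ has a persistent lamination. Every non-trivial surgery on $K$ has universal cover $\mathbf R^3$, and none is a small Seifert fibered space.*

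**Proof.** The two tangles are essential, so each has a spare string by Theorem 2. Proposition 1 gives the lamination, and the statement about universal covers follows from [GO].

For the last statement we use Brittenham's criterion ([Br2]; see [Wu4, §1]). It says that a small Seifert fibered space contains no *genuine* essential branched surface, that is, none having a complementary component which is not an $I$-bundle with the cusps as its vertical boundary.

Let $E$ be one of the two tangle exteriors. Its horizontal boundary is connected. If $E$ were such an $I$-bundle, its base would therefore be non-orientable. The zero section would be a non-orientable surface in $X$ bounded by meridians, and capping these off would give a closed non-orientable surface in $S^3$. So $B$ is genuine. ∎

Theorem A is the case in which $F$ is a single punctured sphere. By geometrization, the surgeries in Theorem 6 are all hyperbolic or toroidal. In particular, none is a lens space.

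## §4. Persistently laminar tangles

**Proof of Theorem B.** Let $E_1$ and $E_2$ be the exteriors of the two halves of $T$, and $E_3$ the exterior of the complementary tangle. Let $P_0$ be the punctured splitting disk, $c$ its outer boundary, and $P_1,P_2$ the punctured hemispheres. Then $F_i=P_0\cup P_i$ is the punctured sphere bounding the $i$th half.

The surfaces $F_1$ and $F_2$ can be pushed apart, and $F_i$ is incompressible in $E_i$. By Theorem 6 and symmetry, it is enough to show that $F_1$ is incompressible in $E_2\cup_{P_2}E_3$.

The surface $P_2$ is incompressible in $E_3$ by hypothesis. It is also incompressible in $E_2$, because $P_0$ is punctured and so an essential curve in $P_2$ is essential in $F_2$. Likewise $P_0$ is incompressible in $E_2$.

Suppose that $D$ is a compressing disk for $F_1$ in $E_2\cup E_3$, chosen to minimize $|\partial D\cap c|$. We may assume that $D\cap P_2$ contains no circles. Minimality has two consequences.

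- No arc of $\partial D\cap P_0$ cuts an unpunctured disk from $P_0$, or we could isotope $\partial D$ across it.
- No arc of $D\cap P_2$ cuts an unpunctured disk from $P_2$, or we could surger $D$ along an outermost one and keep a compressing disk.

If $D$ misses $P_2$, then it compresses $P_0$ in $E_2$ or $P_1$ in $E_3$, which is impossible. So some component $\delta$ of $D\cap E_2$ is a disk whose boundary lies in $F_2$ and crosses $c$.

Since $F_2$ is incompressible in $E_2$, the curve $\partial\delta$ bounds an unpunctured disk in $F_2$. An outermost arc of $c$ in that disk cuts off an unpunctured disk in $P_0$ or in $P_2$. This contradicts one of the two statements above. ∎

Suppose that every string of the complementary tangle joins $P_1$ to $P_2$. An essential curve in a hemisphere is then homologous in $E_3$ to a non-empty signed sum of distinct meridians, so it bounds no disk. The hemispheres are therefore incompressible, as claimed in §0. For 2-string tangles this condition can be forced on us.

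**Corollary 7.** *Let $T$ be a 2-string tangle split as in Theorem B, with both ends of one string in $P_1$ and both ends of the other in $P_2$. Then every knot containing $T$ has a persistent lamination.*

**Proof.** For the sum to be a knot, both strings of the complementary tangle must join $P_1$ to $P_2$. ∎

These tangles are thus persistently laminar in the weaker of the two senses of [Br1, §6], in which the lamination may depend on the closure. There is no restriction on the number of strands crossing the splitting disk, or on how they are braided there.

## §5. Generalizations

In Theorems A, B and 6, the absence of parallel strings was used only to find a spare string in each tangle. Spare strings survive a good deal of cabling.

To *double* a string is to replace it by two parallel strings. This changes the exterior $E'$ to
$$E=E'\cup_A(P\times I),$$
where $P$ is a pair of pants and $A$ is the annulus around the old string.

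**Proposition 8.** *Every essential tangle is obtained, by repeated doubling, from an essential tangle $T'$ with no parallel strings. A spare string of $T'$ which is never doubled remains spare.*

**Proof.** If two strings of an essential tangle are parallel, a neighborhood of the band between them exhibits the tangle as a double, with exterior $E=E'\cup_A(P\times I)$. We check that the smaller tangle is essential.

Suppose that an essential disk in $E'$ meets the meridians at most once. If it crosses $A$, extend it by a vertical rectangle in $P\times I$; if not, leave it alone. Either way we get an essential disk in $E$ meeting the meridians at most once, a contradiction. The first statement follows by induction.

For the second, let $\Lambda'$ be a set of meridians which guards $E'$ and includes the core of $A$. Let $\Lambda$ be obtained by replacing this core with the two new meridians. It suffices to show that $\Lambda$ guards $E$. Note that the three curves $\partial P\times\{1/2\}$ guard $P\times I$.

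Suppose that some essential disk $D$ in $E$ meets $\Lambda$ at most once, and choose one meeting $A$ minimally. The usual disk swaps and surgeries show that $D\cap A$ consists of spanning arcs of $A$.

If there are no arcs, then $D$ is an essential disk in $E'$ or in $P\times I$ which meets the guarding curves at most once. If there are arcs, then one of the outermost subdisks of $D$ misses $\Lambda$, and so meets the guarding curves of its side exactly once. Both are impossible. ∎

So we may cable all the strings of each tangle, with any multiplicities, apart from the one found by Theorem 2.

The sphere can also be replaced by other surfaces.

**Theorem 9.** *Let $F\subset X$ be a connected incompressible meridional surface, and suppose that the closed surface $\widehat F\subset S^3$ obtained by capping it off compresses to both sides. (For example, $\widehat F$ may be a Heegaard surface of positive genus.) Suppose that every essential disk in either region meets the cores of the strings at least three times. Then $K$ has a persistent lamination.*

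**Proof.** By Proposition 1 it suffices to find a spare string on each side. We repeat §2 for tangles in a side $Y$ of $\widehat F$, assuming that every essential disk meets $\Gamma$ at least three times.

The proofs of Lemmas 3 and 5 are unchanged. The analogue of Lemma 4 follows from part (a) of the handle addition theorem, with $k\le2$.

It remains to start the induction. Suppose that there is one string $\gamma$ and that it is not spare, so that $\partial E$ is compressible. Since $\partial Y$ compresses in $Y=E[\gamma]$, part (a) with $\Lambda=\emptyset$ gives an essential disk in $E$ missing $\gamma$. This is a contradiction. ∎

## §6. Concluding remarks

We would like to know whether every non-cabled knot with an essential tangle decomposition has a persistent lamination. Combining our results with [V], the open case is that in which both tangle exteriors are handlebodies and, in one of the tangles, every spare string of the tangle $T'$ of Proposition 8 has been doubled. The branched surface of §1 cannot handle this case. A string parallel to another is never spare, because the band between them would become a monogon.

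Our laminations are not transversely orientable, since both sides of a cusp in a tangle exterior belong to the same horizontal surface. They therefore do not directly give taut foliations. Baker and Moore [BM] conjecture that an L-space knot has no essential tangle decomposition, and for two strings this is a theorem of Lidman, Moore and Zibrowius [LMZ]. Theorem A excludes the finite and small Seifert fibered surgeries on the knots it covers, but not hyperbolic L-space surgeries. Is there a transversely orientable lamination to take the place of ours?
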